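\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\XX{{\mathbb X}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\mathbf k}}
\def\mc{\mathcal}
\def\mk{\mathfrak}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Stab{\mathrm{Stab}}
\def\Tw{\mathrm{Tw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{3-d Calabi--Yau categories from flat cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiden realized the moduli space of marked genus $g$ quadratic differentials with simple zeros and $n$ simple poles as a space of Bridgeland stability conditions on a 3-d Calabi--Yau category.
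We give a short proof of this theorem, over any field, which uses no deformation theory.
The category is generated by the quotient of an explicit DG category of infinite matrices by a single element, and its Calabi--Yau structure is a sum over diagonal entries.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Stability conditions on 3CY categories}

The finite-length geodesics of a quadratic differential are expected to be shadows of special Lagrangians in a Calabi--Yau threefold, and hence to give the stable objects of a 3-d Calabi--Yau (3CY) category.
Bridgeland--Smith~\cite{bs} found such categories for differentials with higher order poles, using quivers with potential.
For differentials of finite area their method is not available, and the problem was solved by Haiden~\cite[Theorem 1.1]{haiden}.
The purpose of this paper is to give a simpler proof of Haiden's theorem, in the following form.

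\begin{theorem}\label{thm_main}
Let $g,n\geq 0$ with $2g+n\geq 4$ and let $\kk$ be a field.
There are a proper 3CY pretriangulated DG category $\mc C_{g,n}$ over $\kk$, an isomorphism $K_0(\mc C_{g,n})\cong\Gamma$, and a biholomorphism from $\mc Q_{g,n}$ onto a union of components of $\Stab(\mc C_{g,n})$ under which periods become central charges.
The semistable objects of phase $\phi$ are the iterated extensions of objects given by saddle connections and closed geodesics of phase $\phi$.
Unless $(g,n)$ is $(1,2)$ or $(2,0)$, the image is a single component.
\end{theorem}

To explain the notation, fix a closed genus $g$ surface $S$ carrying a quadratic differential with simple zeros and $n$ simple poles.
Let $M$ be its set of zeros and poles and $\nu$ its horizontal line field on $S\setminus M$.
A point of $\mc Q_{g,n}$ consists of a complex structure on $S$, a differential $\varphi$ of the same type whose set of zeros and poles is $M$, and a homotopy from the horizontal line field of $\varphi$ to $\nu$, all up to isotopy relative to $M$.
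The periods of $\sqrt\varphi$ are defined on $\Gamma:=H_1(S,M;\ZZ_\nu)$, where the coefficients are twisted by the orientations of $\nu$.
In the two exceptional cases $\mc Q_{g,n}$ is itself disconnected (Proposition~\ref{prop_conn}), so there the statement in~\cite{haiden} has to be read one component at a time.

\subsubsection{Construction of the categories $\mc C_{g,n}$}

We cut $S$ into flat cylinders along horizontal saddle connections.
These saddle connections define a graded category with two generators, subject only to $a^2=0$ and $b^2=1$.
A saddle connection which crosses a cylinder is resolved by the two infinite complexes $\bullet\xrightarrow{a}\bullet\xrightarrow{a}\cdots$ that run from its endpoints around the boundary circles.
Morphisms are eventually periodic matrices with matching asymptotics on the two circles.
This gives a DG model $\mc W$ of the wrapped Fukaya category $\mc F$ of $S\setminus M$ in which
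\[
c=\pm\left((ab)^3-(ba)^3\right)
\]
is a closed non-zero-divisor generating a two-sided ideal.
We put $\mc C_{g,n}:=\Tw(\mc W/c\mc W)$.

\subsubsection{Relation to work of Haiden and Christ--Haiden--Qiu}

The overall plan is Haiden's.
One starts from the description of stability conditions on the non-proper category $\mc F$ by Haiden--Katzarkov--Kontsevich~\cite{hkk}, kills the difference of the two turns of angle $3\pi$ at the ends of each arc, and transfers hearts of t-structures.
Like~\cite{haiden}, we quote the theorem of~\cite{hkk}. No result of~\cite{haiden} is used.

Most of the work in~\cite{haiden} goes into the second of these steps.
It requires bigraded curved $A_\infty$-categories over $\kk[[t]]$, a count of immersed polygons with holes, eight families of cancellations in the $A_\infty$-equations, and an $A_\infty$ base-change adjunction.
Related deformations are constructed by similar counts in~\cite{bk}.
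Christ--Haiden--Qiu~\cite{chq2} extend the theorem to all quadratic differentials by the same method, while their second method, based on perverse schobers~\cite{chq1}, does not cover finite area.
\textit{Here this step is a quotient by an ideal.}
The comparison with $\mc F$ is then the short exact sequence of the ideal, and the 3CY structure is a strict trace.

Several ingredients have precedents.
The cohomology of $\mc W/c\mc W$ is a graded Brauer graph algebra as in~\cite{haiden,oz,chq2}, and our homotopy $\theta$ resembles the loops $\tau_i$ of~\cite{chq2}.
That the 3CY category should be a divisor in $\mc F$ is remarked, for poles of order $\geq3$, in the introduction of~\cite{hkk}.
Infinite string complexes are standard for gentle algebras~\cite{ops}, and the gluing of cylinders is mirror to the nodal curves of~\cite{lp,bd}.
The cancellation which makes our trace closed is modeled on Tate's proof of the residue theorem~\cite{tate}.

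We expect our category to be equivalent to Haiden's and independent of the choices made. The theorem does not require this and we do not prove it.
We also do not treat the computation of Donaldson--Thomas invariants in~\cite{haiden}.

\subsection{Outline}

Section~\ref{sec_cat} constructs $\mc W$, compares it with $\mc F$, and shows that its quotient is 3CY.
Section~\ref{sec_stab} transfers stability conditions and proves Theorem~\ref{thm_main}.
Appendix~\ref{sec_conn}, which involves no categories and is needed only for the last sentence of the theorem, determines when $\mc Q_{g,n}$ is connected.

\section{3CY categories of surfaces}\label{sec_cat}

We recall the wrapped Fukaya category in Subsection~\ref{subsec_wrapped}, for a triangulation adapted to flat cylinders.
The matrix model is defined in Subsection~\ref{subsec_model} and shown to be equivalent to it in Subsection~\ref{subsec_compare}. The trace is constructed in Subsection~\ref{subsec_cy}.
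Morphisms are composed from right to left.
All $A_\infty$-categories and functors are strictly unital, with signs as in~\cite{seidel}, and $\Tw$ denotes finite one-sided twisted complexes.

\subsection{Wrapped Fukaya category}\label{subsec_wrapped}

\subsubsection*{Step 1: Triangulation}

Periods are local coordinates on $\mc Q_{g,n}$~\cite[Theorem 2.1]{hkk}, so we can choose a point whose periods lie in $\QQ+i\QQ$.
We take $\nu$ to be its horizontal line field.
The flat surface is tiled by equal squares, so its horizontal saddle connections cut it into finitely many cylinders.
In each cylinder, call one boundary circle the \emph{top} and the other the \emph{bottom}, and choose a triangulation by saddle connections from bottom to top, called \textbf{rungs}.

Let $\XX$ be the set of all edges, horizontal ones and rungs.
Every triangle has one horizontal edge and two distinct rungs, and every edge lies in two distinct triangles.
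Give each edge $X$ the phase $\phi_X\in(0,1]$ for which its angle with the horizontal is $\pi\phi_X$.

\subsubsection*{Step 2: Turns}

A \textbf{turn} (a boundary path in~\cite{hkk}) is a counterclockwise rotation about a point of $M$, through an angle $\pi\alpha>0$, from an end of an edge $X$ to an end of an edge $Y$.
Its degree is $\alpha+\phi_X-\phi_Y$.
Every turn is uniquely a concatenation of corners of triangles.

The $A_\infty$-category $\mc F_\XX$ of~\cite[Section 3.3]{hkk} has objects $\XX$, and identities and turns as a basis of morphisms.
It has $\mk m_1=0$, and $\mk m_2(u,v)=(-1)^{|v|}uv$, where $uv$ is the concatenation if the ends match and zero otherwise.
The higher products are
\[
\mk m_k(vu_k,\ldots,u_1)=v,\qquad \mk m_k(u_k,\ldots,u_1v)=(-1)^{|v|}v
\]
whenever $u_1,\ldots,u_k$ are the successive angles of an immersed polygon with edges in $\XX$ and no point of $M$ in its interior, and $v$ is an identity or a turn for which the concatenation is defined.
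The \textbf{wrapped Fukaya category} is $\mc F:=\Tw(\mc F_\XX)$.

The angles of such a polygon consist of all the corners of the triangles which tile it.
This gives the only two facts about higher products that we need.
\begin{enumerate}
\item[(F1)] Let $\Delta$ be a triangle with horizontal edge $Y$. Its corners
\[
X'\xrightarrow{x_1}X\xrightarrow{x_2}Y\xrightarrow{x_3}X'
\]
have degrees $0,0,1$, and with the identities they span an $A_\infty$-subcategory $\mc F_\Delta$.
The only non-zero products of corners in $\mc F_\Delta$ are $\mk m_3(x_3,x_2,x_1)=1$ and its cyclic permutations.
In particular the corners form an exact triangle~\cite[Section 3g]{seidel}.
\item[(F2)] Multiplying the corners by signs whose product over each triangle is $1$ defines a strict automorphism of $\mc F_\XX$.
\end{enumerate}

\subsection{A DG category of matrices}\label{subsec_model}

\subsubsection*{Step 1: Words}

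A horizontal edge has two \textbf{sides} $h$ and $\bar h$, each of which is a segment in the boundary of a cylinder.
Put $\epsilon(h)=1$ if $h$ is on the top and $\epsilon(h)=-1$ if it is on the bottom.
Let $sh$ be the next side on the same circle, moving to the right on the top and to the left on the bottom.

Let $\Lambda$ be the graded category whose objects are the sides, with generators and relations
\[
a:h\to sh,\quad |a|=1,\qquad b:h\to\bar h,\quad |b|=0,\qquad a^2=0,\quad b^2=1.
\]
The alternating words in $a$ and $b$ form a basis of the morphisms out of any object.

Assigning to each side its front end identifies sides with ends of horizontal edges, and $h\mapsto\overline{sh}$ becomes rotation by $\pi$.
All cone angles are $\pi$ or $3\pi$, so $(ba)^3$ and $(ab)^3$ are endomorphisms.
Define
\[
w:=\epsilon(h)\,babab:sh\to h,\qquad c:=aw-wa=\epsilon(h)\left((ab)^3-(ba)^3\right):h\to h,
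\]
of degrees $2$ and $3$.
Let $\iota$ be the involution of $\Lambda$ which fixes the objects and $a$, and multiplies $b:h\to\bar h$ by $-\epsilon(h)\epsilon(\bar h)$.

\begin{lemma}\label{lem_words}
Left multiplication by $c$ is injective, and
\begin{equation}\label{eq_normal}
uc=(-1)^{|u|}c\,\iota(u)
\end{equation}
for all homogeneous $u$.
Moreover $w^2=0$, $wc=-cw$, $\iota(w)=-w$ and $\iota(c)=-c$.
\end{lemma}

\begin{proof}
A word of positive degree is killed by one of $(ab)^3$, $(ba)^3$ and lengthened by the other, and distinct words remain distinct.
Also $c$ and $cb$ are linearly independent. This proves injectivity.
It suffices to check~\eqref{eq_normal} on generators. We have $ac=-awa=-ca$, and conjugation by $b$ interchanges $(ab)^3$ and $(ba)^3$.
Finally $w^2$ contains $abba=0$, so $wc=waw=-cw$, and the last two formulas follow from~\eqref{eq_normal}.
\end{proof}

\subsubsection*{Step 2: Tails}

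Lift a rung $X$ to the strip which is the universal cover of its cylinder.
The two \textbf{tails} of $X$ are the sequence $T^+$ of top segments to the right of the lift and the sequence $T^-$ of bottom segments to its left (Figure~\ref{fig_tails}).
Each projects to a sequence of sides $h,sh,s^2h,\ldots$.
We regard $X$ as the formal sum of the terms of both tails, equipped with the matrix $\delta$ which has entry $a$ from each term to the next.
We regard a side as a sum with one term and $\delta=0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,>=latex]
\draw (-5,0)--(5.7,0) (-5,1.5)--(5.7,1.5);
\foreach \x in {-4,-2.5,-1,.5,2,3.5,5} \fill (\x,1.5) circle (.07);
\foreach \x in {-4,-2,0,2,4} \fill (\x,0) circle (.07);
\draw[very thick,->] (-1,1.5)--(5.8,1.5) node[right] {$T^+$};
\draw[very thick,->] (0,0)--(-5.1,0) node[left] {$T^-$};
\draw[thick] (0,0)--node[left] {$X$}(-1,1.5);
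\draw[dashed] (0,0)--node[right] {$X'$}(.5,1.5);
\node[above] at (-.25,1.5) {$h$};
\node[above] at (1.25,1.5) {$sh$};
\node[above] at (2.75,1.5) {$s^2h$};
\end{tikzpicture}
\caption{The tails of a rung $X$. Deleting the term $h$ gives the tails of $X'$.}
\label{fig_tails}
\end{figure}

Homogeneous matrices over $\Lambda$ with finitely many non-zero entries in each row and column form a DG category on these objects, with
\[
df=\delta f-(-1)^{|f|}f\delta.
\]
Call a matrix \textbf{finite} if it has finitely many non-zero entries in total.
We need three further kinds of matrices.
\begin{itemize}
\item Let $X,X'$ be rungs of the same cylinder and $\gamma$ a pair of lifts of them, up to simultaneous deck transformation.
Then $e_\gamma:X\to X'$ has entry $1$ between terms which are the same segment of the strip, and no other entries.
\item The endomorphism $c$ of any object is the diagonal matrix with entries $c$.
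\item The endomorphism $\theta$ of a rung has entry $w$ from each term to the preceding one, if there is one.
\end{itemize}
Let $\ell^\pm$ be the endomorphism of a rung whose only entry is $(ab)^3$, on the first term of $T^\pm$.
Then
\begin{equation}\label{eq_theta}
dc=0,\qquad \theta^2=0,\qquad \theta c=-c\theta,\qquad d\theta=c-\ell^++\ell^-.
\end{equation}
The first three equations follow from Lemma~\ref{lem_words}.
For the last, $\theta\delta$ is diagonal with entries $wa$, while $\delta\theta$ is diagonal with entries $aw$, except that it vanishes on the first term of each tail.

\begin{df}
Let $\mc W$ be the DG category whose objects are the rungs and the sides, and whose morphisms are spanned by the finite matrices and the matrices $c^ke_\gamma$ and $c^k\theta e_\gamma$, $k\geq0$.
\end{df}

This is closed under $d$ and composition by~\eqref{eq_theta}, since modulo finite matrices the $e_\gamma$ are closed, commute with $c$ and $\theta$, and satisfy $e_{\gamma'}e_\gamma=e_{\gamma'\gamma}$.
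Applied to entries, $\iota$ fixes $\delta$ and $e_\gamma$ and changes the signs of $c$ and $\theta$, so it is an automorphism of $\mc W$.
By~\eqref{eq_normal}, $c$ is a closed natural transformation $\iota\to\mathrm{id}$ of degree $3$. In particular $c\mc W$ is a two-sided DG ideal.

\begin{df}
Let $\mc C_{g,n}:=\Tw(\mc W/c\mc W)$ and let $G:\Tw(\mc W)\to\mc C_{g,n}$ be the quotient functor.
\end{df}

The natural transformation $c$ extends to twisted complexes, and multiplication by it is injective.
So for $E,F\in\Tw(\mc W)$ there is a short exact sequence of complexes
\begin{equation}\label{eq_ses}
0\to\Hom(E,\iota F)[-3]\xrightarrow{\ c\ }\Hom(E,F)\xrightarrow{\ G\ }\Hom(GE,GF)\to0.
\end{equation}

\subsection{Comparison with the Fukaya category}\label{subsec_compare}

\begin{prop}\label{prop_compare}
There is a zigzag of quasi-equivalences between $\mc F_\XX$ and $\mc W$ which intertwines $\iota$ with an automorphism as in \emph{(F2)}.
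It takes each rung to itself, and the turns of angle $3\pi$ at its two ends to $\ell^+$ and $\ell^-$.
\end{prop}

\begin{proof}
\textit{One triangle.}
Choose a side of each horizontal edge to be its image in $\mc W$.
Let $\Delta$ be as in (F1) and let $h$ be the side of $Y$ which faces $\Delta$.
The terms of $X$ are those of $X'$ together with $h$ (Figure~\ref{fig_tails}). So $\mc W$ contains inclusions $i:X'\to X$, $j:h\to X$ and projections $r:X\to X'$, $p:X\to h$.
The morphisms $i$, $p$ and $\partial:=r\delta j$ are closed, and
\[
pi=0,\quad dr=-\partial p,\quad dj=i\partial,\quad ri=1,\quad ir+jp=1,\quad pj=1,\quad rj=0.
\]
These are exactly the equations for an $A_\infty$-functor $\mc F_\Delta\to\mc W$ whose non-zero components on corners are
\[
x_1\mapsto i,\qquad x_2\mapsto p,\qquad x_3\mapsto\partial,\qquad (x_3,x_2)\mapsto r,\qquad (x_1,x_3)\mapsto j.
\]
If $h$ is the chosen side of $Y$, we use this functor and let $\iota$ act trivially on $\mc F_\Delta$.
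Otherwise we replace $p,\partial,j$ by $bp,\partial b,jb$ and let $\iota$ multiply $x_2$ and $x_3$ by $-\epsilon(h)\epsilon(\bar h)$.
In both cases the functor commutes with $\iota$, and by (F2) we obtain an action of $\iota$ on $\mc F_\XX$.

\textit{Gluing.}
This step is a form of the cosheaf property of~\cite{dk,hkk}.
Every $A_\infty$-category $\mc A$ has a universal $A_\infty$-functor to a DG category $U\mc A$ with the same objects, and this functor is a quasi-isomorphism~\cite{cos}.
Let $\mc V$ be the free product of the $U\mc F_\Delta$ over the object set $\XX$.
The universal properties give $\iota$-equivariant functors
\[
\mc F_\XX\longrightarrow U\mc F_\XX\longleftarrow\mc V\xrightarrow{\ \Phi\ }\mc W.
\]
In each $U\mc F_\Delta$ choose subcomplexes complementary to the identities.
Then the morphism complexes of $\mc V$ are direct sums of identities and of tensor products of these complements, with consecutive factors from different triangles.
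By the K\"unneth formula, $H^\bullet\mc V$ has a basis of identities and composable sequences of corners with consecutive corners in different triangles.
Such sequences are precisely the turns, so $\mc V\to U\mc F_\XX$ is a quasi-isomorphism.

Multiplying the images of the corners, we find the effect of $\Phi$ on a turn between rungs.
A turn which stays inside a cylinder goes to the corresponding inclusion $e_\gamma$.
A turn which crosses horizontal edges $m\geq1$ times goes to the matrix with the single entry $(ab)^m$, between the first terms of the tails at its two ends.
For $m=3$ this gives the assertion about $\ell^\pm$.

The functor $\Phi$ is essentially surjective, and by (F1) the rungs generate.
It remains to show that, for rungs $X$ and $X'$, the matrices just listed (with the identity if $X=X'$) form a basis of $H^\bullet\mc W(X,X')$.

\textit{Cohomology.}
Let $K\subset\mc W(X,X')$ be the subcomplex spanned by the finite matrices and the $e_\gamma$.
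The quotient has basis $c^k\theta e_\gamma$, $c^{k+1}e_\gamma$, $k\geq 0$, and is acyclic by~\eqref{eq_theta}.
So we may replace $\mc W(X,X')$ by $K$, which splits according to the number $m$ of letters $b$ in the entries.

\underline{Case $m\geq1$}.
Fix tails $(h_k)_{k\geq0}$ of $X$ and $(h'_l)_{l\geq0}$ of $X'$, and put $h'_{-1}:=s^{-1}h'_0$ and $v:=b(ab)^{m-1}$.
The complex has a summand for each $k\geq0$ and $l\geq-1$ such that $v$ leads from $h_k$ to $h'_l$. A basis of this summand is given by the entries
\[
a^\alpha va^\beta:h_{k-\beta}\to h'_{l+\alpha},\qquad \alpha,\beta\in\{0,1\},\quad k-\beta\geq0,\quad l+\alpha\geq0.
\]
The summand is a tensor product of two complexes, whose differentials raise $\alpha$ and $\beta$ respectively.
The first is acyclic unless $l=-1$, and the second is acyclic unless $k=0$.
What survives is the entry $av=(ab)^m$, provided it leads from $h_0$ to $h'_0$.
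This is exactly the condition for a turn with $m$ crossings to join the given ends of $X$ and $X'$.

\underline{Case $m=0$}.
The entries are multiples of $1$ and $a$, so the complex vanishes unless the rungs lie in one cylinder, and then it splits according to $\gamma$.
Fix $\gamma$, and let $T,T'$ be the tails of $X,X'$ on one boundary line of the strip.
The finite matrices from $T$ to $T'$ form the complex of finitely supported functions
\[
\kk^{(T\cap T')}\longrightarrow\kk^{(T\cap s^{-1}T')},\qquad (df)(x)=f(x)-f(sx),
\]
where $f$ is extended by zero.
If $T\subseteq T'$, this map is bijective.
Otherwise it is injective with one-dimensional cokernel, detected by summing values, and the corresponding component of $de_\gamma$ has sum $-1$.

Now take both boundary lines and adjoin $e_\gamma$.
The cohomology is $\kk e_\gamma$ if $T\subseteq T'$ on both lines, and zero if this holds on just one.
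It cannot fail on both, since then the lifted rungs would cross.
Again because they do not cross, it holds on both exactly when the lifts coincide or are joined by a turn from $X$ to $X'$ inside the strip.
\end{proof}

From now on we identify $\Tw(\mc W)$ with $\mc F$.

\subsection{3CY structure}\label{subsec_cy}

A 3CY structure on a proper DG category is a chain map from its cyclic complex to $\kk[-3]$ which induces perfect pairings $\Ext^k(E,F)\otimes\Ext^{3-k}(F,E)\to\kk$.
A functional on endomorphisms of degree $3$ which vanishes on boundaries and graded commutators gives such a chain map, when extended by zero to the other summands of the cyclic complex.
Commutators of degree $3$ carry no Koszul sign, because one factor is even.

The words of degree $3$ are the endomorphisms $(ab)^3$, $(ba)^3$ and the words $ababa$, $bababab$, which lead from $h$ to $\bar h$.
Let $\tr$ be $1$ on the first two and $0$ on all other words.
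Then $\tr(uv)=\tr(vu)$.
Indeed, for $u=b$ this holds because conjugation by $b$ interchanges $(ab)^3$ and $(ba)^3$. For $u=a$ and a word $v$, both sides are $1$ if $v=babab$ and $0$ otherwise.
Also $\tr$ vanishes on $c\Lambda$.
For an endomorphism $f$ in $\mc W$ put
\[
\Tr f:=\sum_x\tr f_{xx}.
\]

\begin{prop}\label{prop_cy}
The category $\mc C_{g,n}$ is proper, and $\Tr$ induces a 3CY structure on it.
\end{prop}

\begin{proof}
All but finitely many entries of a morphism in $\mc W$ lie in the span of the $c^k$ and $c^kw$, $k\geq0$. This span is closed under composition and killed by $\tr$.
Hence the sums $\Tr f$ and $\Tr(ff')=\sum_{x,y}\tr(f_{xy}f'_{yx})$ are finite, and $\Tr(ff')=\Tr(f'f)$.
Clearly $\Tr$ vanishes on $c\mc W$.

Next we check that $\Tr df=0$ for $f$ of degree $2$.
If $f$ is finite, then $\Tr(\delta f)=\Tr(f\delta)$ as before.
If $f=\theta e_\gamma$ and the two lifts in $\gamma$ differ, then $df$ has no diagonal entries.
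This leaves $f=\theta$, where the contributions of top and bottom cancel:
\[
\Tr d\theta=\Tr(c-\ell^++\ell^-)=0-1+1=0.
\]

Let $X,X'$ be rungs.
By~\eqref{eq_theta} and Proposition~\ref{prop_compare}, $c$ acts on $H^\bullet\mc W(X,X')$ by lengthening each turn by $3\pi$, up to sign, and by sending the identity to $\ell^+-\ell^-$.
This map is injective, so by~\eqref{eq_ses} its cokernel is $\Ext^\bullet(GX,GX')$.
The cokernel has a finite basis, consisting of the turns of angle less than $3\pi$ and, if $X=X'$, the identity (of angle $0$) and $\ell:=\ell^+=\ell^-$ (of angle $3\pi$).

Each basis element $u$ has a complement $u^*$ with $u^*u=\ell$.
Given $f\neq0$, let $u$ be a basis element of least angle occurring in $f$.
Every other basis element in $f$ either stops at the other end of $X'$ or has larger angle, so it is killed by $u^*$.
Thus $\Tr(u^*f)\neq0$, and by symmetry the pairing is perfect on rungs.

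Finally, $\Tr$ extends to twisted complexes as the supertrace.
Finite-dimensionality and perfectness pass to shifts and cones, the latter by the five lemma, and the rungs generate $\mc C_{g,n}$.
\end{proof}

\section{Stability conditions}\label{sec_stab}

In this section we carry stability conditions from $\mc F$ to $\mc C_{g,n}$ by means of~\eqref{eq_ses}.
Subsection~\ref{subsec_facts} states the results that we quote.

\subsection{Definition and moduli space}\label{subsec_facts}

A stability condition $\sigma=(Z,\mc P)$ consists of a central charge $Z:K_0\to\CC$ and a slicing $\mc P$, with $Z(E)\in\RR_{>0}e^{i\pi\phi}$ for $0\neq E\in\mc P(\phi)$.
We require the \emph{support property}: some quadratic form $Q$ on $K_0\otimes\RR$ is negative definite on $\ker Z$ and non-negative on the classes of semistable objects.
The map $\sigma\mapsto Z$ is a local homeomorphism $\Stab\to\Hom(K_0,\CC)$, which defines the complex structure on $\Stab$.
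We use the following standard facts.
\begin{enumerate}
\item[(S1)] Support property aside, $\sigma$ is equivalent to the heart $\mc P(0,1]$ of a bounded t-structure together with a stability function on it having the Harder--Narasimhan property~\cite[Proposition 5.3]{bridgeland}.
\item[(S2)] The topology on $\Stab$ is induced by $Z$ and a generalized metric on slicings. The distance $d(\mc P,\mc P')$ is the infimum of those $\varepsilon$ with $\mc P'(\phi)\subset\mc P[\phi-\varepsilon,\phi+\varepsilon]$ for all $\phi$~\cite[Lemma 6.1]{bridgeland}.
\item[(S3)] Let $\sigma$ have the support property for $Q$, and let $B\ni Z$ be an open ball of central charges on whose kernels $Q$ is negative definite. Then there is a unique continuous section $B\to\Stab$ through $\sigma$, and all its values have the support property for $Q$~\cite[Theorem 1.2]{bayer}.
\end{enumerate}

A graded curve with a local system gives an object of $\mc F$~\cite[Section 4.1]{hkk}.
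One writes the curve as a linear or cyclic chain of edges joined by turns. The twisted complex has the shifted edges, tensored with the fibers, as its terms, and the turns, tensored with parallel transport, as its differential.

\begin{theorem}[{\cite[Section 5]{hkk}}]\label{thm_hkk}
There are an isomorphism $K_0(\mc F)\cong\Gamma$ and a biholomorphism from $\mc Q_{g,n}$ onto a union of components of $\Stab(\mc F)$ under which periods become central charges.
The category $\mc P(\phi)$ is the extension closure of the objects given by saddle connections and closed geodesics of phase $\phi$, with arbitrary local systems of finite rank.
\end{theorem}

\subsection{Transfer along a quotient}

The next proposition is a variant of Haiden's transfer theorem.
The sorting argument in its proof is found in~\cite{haiden} and goes back to~\cite[Section 1.3]{bbd}.
For closedness of the image we use (S3) in place of metric completeness.

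\begin{prop}\label{prop_transfer}
Let $\mc S\subset\Stab(\mc F)$ be a non-empty union of components, all of whose hearts are preserved by $\iota$.
Then $G$ induces an isomorphism on $K_0$, and $G_*(Z,\mc P):=(Z,G\mc P)$ defines a biholomorphism from $\mc S$ onto a union of components of $\Stab(\mc C_{g,n})$.
\end{prop}

\begin{proof}
Let $\mc A$ be the heart of $\sigma\in\mc S$ and $\mc B$ its essential image under $G$.
For $E,F\in\mc A$ we have $\Ext^{<0}(E,\iota F)=0$, so~\eqref{eq_ses} gives
\begin{equation}\label{eq_ext}
\Ext^k(E,F)\cong\Ext^k(GE,GF),\qquad k\leq1.
\end{equation}
Write $\mc X*\mc Y$ for the class of objects $E$ which fit into an exact triangle $X\to E\to Y\to X[1]$ with $X\in\mc X$, $Y\in\mc Y$. This operation is associative.
For $k\geq0$, an object of $\mc B*\mc B[k]$ is determined by a class in $\Ext^{1-k}$, so by~\eqref{eq_ext} it is the image of an object of $\mc A*\mc A[k]$.
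The relations
\[
\mc B*\mc B=\mc B,\qquad \mc B*\mc B[k]\subset\mc B[k]*\mc B\quad(k\geq1)
\]
therefore follow from the same relations for the heart $\mc A$.

Since the image of $G$ generates, every object of $\mc C_{g,n}$ lies in some $\mc B[k_1]*\cdots*\mc B[k_m]$, and by these relations we may assume $k_1>\cdots>k_m$.
As there are no negative $\Ext$ groups between objects of $\mc B$, it is the heart of a bounded t-structure~\cite[Lemma 3.2]{bridgeland}.
By~\eqref{eq_ext}, $G:\mc A\to\mc B$ is an equivalence.
So $G$ is an isomorphism on $K_0$, and by (S1) $G_*\sigma$ is a stability condition, with the same semistable classes as $\sigma$.

The functor $G$ preserves Harder--Narasimhan filtrations, so $d(G\mc P,G\mc P')=d(\mc P,\mc P')$ by (S2).
Thus $G_*$ is continuous and injective. It preserves central charges, so it is a biholomorphism onto an open set.

Let $\tau$ be in the closure of this set, and choose $Q$, $B$ and a section $t$ through $\tau$ as in (S3).
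The open set $t(B)$ contains some $G_*\sigma$.
Then $\sigma$ has the support property for $Q$, so there is a section $t':B\to\mc S$ through $\sigma$.
By uniqueness $G_*t'=t$, so $\tau$ is in the image.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The category $\mc C_{g,n}$ is proper and 3CY by Proposition~\ref{prop_cy}.
Let $\mc S\cong\mc Q_{g,n}$ be the union of components in Theorem~\ref{thm_hkk}.
By Proposition~\ref{prop_compare}, $\iota$ fixes the edges and multiplies turns by signs. So it changes the object of a graded curve only by changing the local system.
Hence $\iota$ preserves the slicing of every $\sigma\in\mc S$, and Proposition~\ref{prop_transfer} applies.
Together with Theorem~\ref{thm_hkk} it gives all assertions but the last, which is Proposition~\ref{prop_conn}.
\end{proof}

\appendix

\section{Connectedness of the moduli space}\label{sec_conn}

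The space $\mc Q_{g,n}$ is an infinite covering of the connected space of unmarked differentials, so its connectedness needs an argument.
We use the Abel--Jacobi map, in the manner of Dolgachev--Libgober~\cite{dl} and Walker~\cite{walker}.

\begin{prop}\label{prop_conn}
$\mc Q_{g,n}$ is connected if and only if $(g,n)\neq(1,2),(2,0)$.
\end{prop}

\begin{proof}
In the two exceptional cases every differential is invariant under an involution which acts freely on the four points of $M$. This is the hyperelliptic involution for $g=2$, and $x\mapsto p_1+p_2-x$ for $g=1$, where $p_1,p_2$ are the poles.
Its class in the mapping class group of $(S,M)$ is locally constant on $\mc Q_{g,n}$.
Take a disk containing exactly two points of $M$, not interchanged by the involution.
The Dehn twist in its boundary preserves $\nu$ up to homotopy, because the curve separates, and so acts on $\mc Q_{g,n}$.
It does not commute with the involution, so it moves the given component.

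Now exclude these cases.
The forgetful map from $\mc Q_{g,n}$ to the Teichm\"uller space of curves $C$ with a set $P$ of $n$ poles is open. So it suffices to show that its fibers are non-empty and connected.
Fix $(C,P)$ and put $N=4g-4+n$.
Since $N>2g-2$, the map
\[
A:\mathrm{Sym}^NC\to\mathrm{Pic}^0C,\qquad D\mapsto K_C^{2}(P-D),
\]
is a $\PP^r$-bundle with $r=N-g$.
Let $\Sigma\subset\mathrm{Sym}^NC$ be the hypersurface of divisors which are non-reduced or meet $P$.
Marking the zeros amounts to passing to the universal cover $V$ of the complement of $\Sigma$.
On $V$, the line field $\nu$ determines a homotopy class of topological trivializations of $K_C^2(P-D)$, that is, a lift $f:V\to\CC^g$ of $A$ to the universal cover of $\mathrm{Pic}^0C$.
The fiber of $\mc Q_{g,n}$ is a principal $\CC$-bundle over $f^{-1}(0)$, where $z\in\CC$ rescales $\varphi$ by $e^z$ and drags the homotopy along.
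We show that all fibers of $f$ are non-empty and connected.
This is clear for $g=0$. Otherwise $2g+n\geq5$, which says that $g-1\leq r-2$.

Stratify $\Sigma$ by multiplicities.
At a divisor whose support outside $P$ is $E=x_1+\cdots+x_k$, the stratum has dimension $k$, and the kernel of $dA$ on it has dimension $\dim|E|\leq\max(k-g,g-1)$.
So the strata with $k\leq N-2$ meet every fiber of $A$ in codimension at least $2$.
The strata with $k=N-1$, along which $\Sigma$ is smooth, are transverse to the fibers.
Hence every fiber of $A$ contains a line $L$ transverse to $\Sigma$.
By Zariski's theorem~\cite[Theorem 3.22]{voisin}, the map $\pi_1(L\setminus\Sigma)\to\pi_1(\PP^r\setminus\Sigma)$ is surjective for any such line.
Thus the components of a fiber of $f$ correspond bijectively to the components of the preimage of $L\setminus\Sigma$ in that fiber.

The line $L$ extends to a family of transverse lines in the nearby fibers, and the punctured lines form a trivial bundle.
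Since $f$ is a submersion, paths in a fiber also extend to nearby fibers.
It follows that the quotient of $V$ which collapses each component of each fiber of $f$ is a covering space of $\CC^g$.
This quotient is connected, so it equals $\CC^g$.
\end{proof}

\end{document}
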